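\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\RV}{\mathcal{RV}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\stat}[2]{\medskip\noindent\textbf{#1} {\itshape #2}\medskip}
\newcommand{\pf}[1]{\medskip\noindent\textit{#1}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{On the possible scaling limits of Boltzmann planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_n$ be a random bipartite planar map with $n-1$ edges, chosen with probability proportional to a product of arbitrary nonnegative face weights. We prove that if some rescaling of $M_n$ has a nondegenerate limit in law as a metric measure space, then either the limit is a multiple of the Brownian tree, or the weights are critical and lie in the domain of attraction of a stable law with index in $(1,2]$. For aperiodic weights it follows that the Brownian tree, the stable gaskets and carpets, and the Brownian sphere are the only scaling limits, and that the known sufficient condition for convergence to the Brownian sphere is also necessary.
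\end{abstract}

\section{Introduction and results}

Let $\q=(q_k)_{k\ge1}$ be nonnegative numbers with $q_k>0$ for some $k\ge2$. Let $M_n$ be a rooted bipartite planar map with $n-1$ edges, chosen with probability proportional to the product of $q_{\deg(f)/2}$ over its faces $f$. Here $n\to\infty$ through $n\equiv1\pmod h$, where $h=\gcd\{k:q_k>0\}$. We write $\M_n$ for the vertex set of $M_n$ with the graph distance $d_n$ and the uniform probability measure, and $c\M_n$ for this space with all distances multiplied by $c$. The classes of positive functions regularly varying with index $\rho$ at zero and at infinity are denoted by $\RV_0(\rho)$ and $\RV_\infty(\rho)$.

Put
\[
w_0=1,\qquad w_k=\binom{2k-1}{k-1}q_k\quad(k\ge1),\qquad \phi(t)=\sum_{k\ge0}w_kt^k .
\]
We call $\q$ \emph{critical} if $\phi(\tau)=\tau\phi'(\tau)<\infty$ for some $\tau>0$. In that case $p_k=w_k\tau^k/\phi(\tau)$ is a probability law with mean one. (Replacing $q_k$ by $c^kq_k$ does not affect $M_n$, and for $c=\tau/\phi(\tau)$ it gives a critical sequence in the usual sense of \cite{MM}.) For $1<\alpha\le2$ we write $\q\in D(\alpha)$ if $\q$ is critical and $(p_k)$ is attracted to a stable law of index $\alpha$, that is,
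\[
V(x):=\sum_{k\le x}k^2p_k\in\RV_\infty(2-\alpha).
\]

We ask when there are constants $b_n>0$ such that
\begin{equation}\label{conv}
b_n^{-1}\M_n\to_d\M,\quad\text{with $\M$ nondegenerate.}
\end{equation}
The topology is the Gromov-weak topology of \cite{GPW}, so that (\ref{conv}) is implied by Gromov--Hausdorff--Prokhorov [GHP] convergence. Nondegenerate means that the measure of $\M$ is not almost surely a point mass. Let $x_0,x_1,x_2$ be independent uniform vertices of $M_n$ and set $Y_n=d_n(x_0,x_1)-d_n(x_0,x_2)$. Then (\ref{conv}) implies
\begin{equation}\label{three}
Y_n/b_n\to_d Y,\quad\text{with }\P\{Y\ne0\}>0,
\end{equation}
where $Y$ is formed in the same way from $\M$.

Three families of limits are known, and we denote them by $\Sp_\alpha$, $1\le\alpha\le2$. The Brownian sphere $\Sp_2$ was obtained by Le Gall \cite{LG} and Miermont \cite{Mi}, and Marzouk \cite{Ma1} proved convergence to it for $\q\in D(2)$. For $\q\in D(\alpha)$ with $1<\alpha<2$, Le Gall and Miermont \cite{LGM} and Marzouk \cite{Ma1} found subsequential limits of dimension $2\alpha$. Curien, Miermont and Riera \cite{CMR} proved uniqueness of the limit for asymptotically pure power tails and maps with a given number of vertices; this limit is the stable gasket or carpet $\Sp_\alpha$. Finally, the Brownian tree $\Sp_1$ of Aldous \cite{Al}, coded by the standard Brownian excursion, arises for certain weights that produce one giant face; see Janson and Stef\'ansson \cite{JS} and Marzouk \cite{Ma2}.

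All these theorems start from a regularity assumption on $\q$. As far as we know, it has remained open whether $\q\in D(\alpha)$ is necessary for convergence to $\Sp_\alpha$, and whether irregular weights can lead to further limits. The closest result is Theorem 2 of \cite{Ma2}: uniform maps with \emph{prescribed} face degrees converge to the Brownian sphere exactly when no face is macroscopic. It does not say for which $\q$ the random degrees of $M_n$ behave in this way. Moreover, other limits do appear when the degrees are prescribed or the map is conditioned twice \cite{KoMa,Ma3}. We answer both questions, with no assumption on $\q$ or $b_n$.

\stat{Theorem}{If (\ref{conv}) holds, then the characteristic function of $Y$ belongs to $\RV_\infty(-2\alpha)$ for some $1\le\alpha\le2$. If $\alpha>1$, then $\q\in D(\alpha)$. If $\alpha=1$, then $\M$ is distributed as $c\Sp_1$ for a constant $c>0$.}

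Together with the direct theorems this gives a classification. We state it for $h=1$, the case treated in \cite{Ma1}.

\stat{Corollary}{For weight sequences with $h=1$, the limits that can occur in (\ref{conv}) are exactly the spaces $c\Sp_\alpha$, $c>0$, $1\le\alpha\le2$. For $1<\alpha\le2$, some rescaling of $\M_n$ converges to $\Sp_\alpha$ if and only if $\q\in D(\alpha)$. In particular, the Brownian sphere is obtained if and only if $\q$ is critical and $V$ is slowly varying.}

\noindent\textbf{Remark 1} The first two assertions of the theorem are proved under (\ref{three}) alone. Thus the limit law of a single real statistic already forces $\q\in D(\alpha)$. The case $\alpha=1$ forces neither criticality nor regular variation, as the examples in \cite{JS} show.

\medskip\noindent\textbf{Remark 2} We measure size by edges, since $M_n$ is then defined for every $\q$. We do not treat other notions of size, non-bipartite maps, or Gromov--Hausdorff convergence without the measure.

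\medskip
Our method comes from the work of Kevei and Mason \cite{KM} on Breiman's conjecture. They use the characteristic function of the limit of a randomly weighted sum to derive an asymptotic relation between Laplace transforms of the weight distribution, and then show that only regularly varying tails satisfy this relation. Given the tree that codes $M_n$, the variable $Y_n$ is also a sum of independent centered terms with random scales. Two things change. The norming $b_n$ is unknown, and we use the characteristic function at infinity instead of at zero. Also, the relation we obtain is nonlinear, and we solve it directly instead of by the Drasin--Shea theorem.

For critical $\q$ define
\[
G(u)=\sum_{k\ge2}kp_k\bigl(1-e^{-(k-1)u}\bigr),\qquad
\kappa(\theta)=\frac{\int_0^1G'(\theta x(1-x))\dd x}{\bigl(\int_0^1G(\theta x(1-x))\dd x\bigr)^2}.
\]
The proof splits into three propositions, organized around the condition
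\begin{equation}\label{R}
\q\text{ is critical}\quad\text{and}\quad\liminf_{u\searrow0}uG'(u)/G(u)>0 .
\end{equation}

\stat{Proposition 1}{If (\ref{R}) fails, then there are $n_j\to\infty$ and $c_j>0$ such that $c_j^{-1}\M_{n_j}\to_d\Sp_1$ in the GHP topology.}

\stat{Proposition 2}{If (\ref{three}) and (\ref{R}) hold, then for some $\alpha$ the characteristic function of $Y$ belongs to $\RV_\infty(-2\alpha)$ and $\kappa\in\RV_0(-\alpha)$.}

\stat{Proposition 3}{If (\ref{R}) holds and $\kappa\in\RV_0(-\alpha)$, then $1<\alpha\le2$ and $\q\in D(\alpha)$. Conversely, $\q\in D(\alpha)$ implies (\ref{R}).}

\section{Proofs}

We write $f\asymp g$ when $f/g$ stays between two positive constants. In a plane tree $T$, let $k(v)$ be the number of children of $v$. The \emph{subtree} at $v$ consists of $v$ and all its descendants. Put $w(T)=\prod_vw_{k(v)}$, let $Z_n$ be the total weight of the trees with $n$ vertices, and let $T_n$ have law $w(T)/Z_n$ on these trees.

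Give the root the label $0$. Independently for each vertex $v$ with $k\ge1$ children, give its $j$th child the label $\ell(v)+\xi_{k,j}$. Here $(0,\xi_{k,1},\dots,\xi_{k,k})$ is uniform among the $\binom{2k-1}{k-1}$ integer sequences that end at $0$ and have increments at least $-1$. The bijections of \cite{BDG,JS} (see Section 2.3 of \cite{Ma1}) turn the labelled tree into a map with a distinguished vertex $x_0$. Up to the orientation of the root edge, its law is that of $(M_n,x_0)$ biased by the number of vertices. Tree vertices with $k\ge1$ children correspond to faces of degree $2k$. Leaves correspond to the vertices other than $x_0$, and $d_n(x_0,v)=\ell(v)-\min\ell+1$.

Let $n_k$ be the number of vertices of $T_n$ with $k$ children. By Theorems 7.1 and 7.11 of Janson \cite{Ja},
\begin{equation}\label{lln}
n_k/n\to_Pp_k,\qquad k\ge0,
\end{equation}
for a probability law $(p_k)$ with $p_0>0$. For critical $\q$ this is the law defined above. Otherwise it has mean $\nu<1$.

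The bias by the number $n_0+1$ of vertices is negligible. Indeed, under the unbiased law the vector $(n_i)$ has probability proportional to $(n_0+1)^{-1}\prod_iw_i^{n_i}/n_i!$. Fix $k\ge2$ with $w_k>0$, and let $\varepsilon<1/4$. If $n_0\le\varepsilon n$, then $n_k\le\varepsilon n$ and $n_1\ge(1-2\varepsilon)n$. On this set the injection $(n_0,n_1,n_k)\mapsto(n_0+k-1,n_1-k,n_k+1)$ multiplies the probability by at least $c\varepsilon^{-k}$ for large $n$. So the set has probability at most $\varepsilon^k/c$. Outside it the biased law is at least $\varepsilon$ times the unbiased one. Hence $n_0/n\to_Pp_0$ under both laws, and their total variation distance tends to zero.

We therefore regard $M_n$ as coded by $T_n$. By (\ref{lln}), biasing $T_n$ by its number of pairs or triples of leaves also changes its law by $o(1)$ in total variation.

The series $y=y(z)=\sum Z_nz^n$ satisfies $y=z\phi(y)$, whence
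\[
zy'=yU,\qquad\text{where}\quad U=U(z)=\sum_{n\ge0}U_nz^n=\frac1{1-z\phi'(y)} .
\]
The series $U$ enumerates a possibly empty line of ancestors together with the subtrees hanging from it.

When $\q$ is critical we replace $w$ by $p$ in $\phi$, $Z_n$, $y$ and $U$; this does not change $T_n$. We then always use the parametrization
\[
y=e^{-u},\qquad z=z(u)=e^{-\lambda(u)},\qquad\lambda(u)=u+\log\phi(e^{-u}),\qquad u\ge0.
\]
Now $G(u)=1-\phi'(y)$ is increasing and concave, $\lambda$ is convex, and both vanish at $0$. Since $\lambda'=1/U=G+(1-z)\phi'(y)$ and $1-z\le\lambda\le u\lambda'$, we have
\begin{equation}\label{basic}
U\sim1/G(u),\qquad\lambda(u)\asymp g(u):=uG(u),\qquad\text{as }u\searrow0 .
\end{equation}

\pf{Proof of Proposition 1} We use Theorem 3 of \cite{Ma2}. It concerns uniform bipartite maps with a root face of degree $2m$, $m\to\infty$, and other faces of prescribed degrees $2k_i$. If $\sum k_i(k_i-1)=o(m^2)$, then these maps, rescaled by $(2m)^{-1/2}$, converge in law to $\Sp_1$ in the GHP topology. (In \cite{Ma2} the number of other faces tends to infinity and not all of them have degree $2$. This is no restriction. Adding or removing faces of degree $2$ does not change the law of the metric space, and a map with one face is a uniform plane tree, covered by \cite{Al}.)

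Given its face degrees, $M_n$ is uniform. If it has a unique largest face, re-rooting at a uniform corner of that face gives a uniform map of the above kind. So it suffices to find a subsequence and constants $m\to\infty$ along it such that a vertex $v$ of $T_n$ with the most children satisfies
\begin{equation}\label{giant}
k(v)/m\to_P1,\qquad m^{-2}\sum_{x\ne v}k(x)(k(x)-1)\to_P0 .
\end{equation}

\emph{Case 1: $\q$ is not critical.} We use a truncation device from the theory of convolution tails; see Rudin \cite{Ru} and Foss and Korshunov \cite{FK}. Let $\rho\ge0$ be the radius of convergence of $y$. From $y\ge z(1+w_ky^k)$ we see that $\rho$ and $\tau=y(\rho)$ are finite. If $\rho>0$, then $\rho\phi'(\tau)=\tau\phi'(\tau)/\phi(\tau)$ is at most $1$ and differs from $1$, so $U(\rho)<\infty$. In all cases $\sum nZ_n\rho^{n-1}<\infty$.

Given $\delta>0$, choose $K\ge1$ so that the functions
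\[
F_L(z)=\sum_{K<n\le L}nZ_nz^{n-1}
\]
satisfy $F_\infty(\rho)<\delta/2$. Call a vertex of $T_n$ \emph{bad} if it lies in a subtree whose size is strictly between $K$ and $n-K$. Let $e_n$ be the expected proportion of bad vertices. Cutting at the root of such a subtree leaves a tree with a marked leaf and a tree with a marked vertex. Since $w_0=1$,
\[
e_n\,nZ_n\le\sum_{i+j=n+1,\ i,j>K}iZ_i\,jZ_j,\qquad\text{so}\qquad
\sum_{K<n\le L}e_n\,nZ_nz^{n-1}\le F_L(z)^2 .
\]
Define $z_L$ by $F_L(z_L)=\delta$. Then $z_L\searrow\rho$ as $L\to\infty$, so for each $L_0$ we eventually have $F_{L_0}(z_L)<\delta/2$. Taking $z=z_L$ gives $(\delta/2)\inf_{n>L_0}e_n\le\delta^2$. Thus $\liminf e_n\le2\delta$.

For $n>2K$, the vertices whose subtree has size at least $n-K$ form a path from the root. Let $v'$ be its last vertex. At most $K+1$ vertices are not strict descendants of $v'$. If a strict descendant is not bad, then its parent is $v'$ or has at most $K$ children. Hence at most $K+1+k(v)+\sum_{k\le K}kn_k$ vertices are not bad. By (\ref{lln}), and since $\delta$ is arbitrary,
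\[
\limsup_{n\to\infty}\E k(v)/n\ge1-\nu .
\]
On the other hand, $n^{-1}\sum_{k>K'}kn_k\to_P1-\sum_{k\le K'}kp_k$, and the limit decreases to $1-\nu$ as $K'\to\infty$. So the two largest values of $k(x)$ have sum at most $(1-\nu)n+o_P(n)$. Along a subsequence, therefore, $k(v)/n\to_P1-\nu$ and $\max_{x\ne v}k(x)=o_P(n)$. As $\sum k(x)<n$, this gives (\ref{giant}) with $m=(1-\nu)n$.

\smallskip
\emph{Case 2: $\q$ is critical and $\liminf uG'(u)/G(u)=0$.} As $u\searrow0$, the function $G/G'$ tends to zero while $G/(uG')$ is unbounded. Also
\[
(G/G')'=1+G/G'+G\,\phi'''(y)/\phi''(y)^2 .
\]
Put $a=U\phi''(y)$, which tends to infinity. By the mean value theorem and (\ref{basic}), there is a sequence $u\searrow0$ along which
\begin{equation}\label{star}
a\,\phi''(y)/\phi'''(y)\to0 .
\end{equation}

Along this sequence choose a tree $T$ with an ordered triple of distinct leaves, with probability proportional to $w(T)z^{|T|}$. The paths from the root to the three leaves separate either at one vertex $v^*$ or at two vertices. The total weights of these two cases are
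\[
(p_0z)^3z\phi'''(y)U^4\qquad\text{and}\qquad3(p_0z)^3\bigl(z\phi''(y)\bigr)^2U^5 .
\]
By (\ref{star}) the first case has probability tending to one, and we condition on it. Then $\Delta=k(v^*)$ has law proportional to $k(k-1)(k-2)p_ky^k$. For every $C$,
\[
\P\{\Delta\le Ca\}\le Ca\,\phi''(y)/(y\phi'''(y))\to0 .
\]

The other strict ancestors of the marked leaves form four lines, each enumerated by $U$. Their expected number is at most $4U$. The sum $\Delta'$ of $k(x)-1$ over them has mean $4Uzy\phi''(y)\le4a$. So $\Delta'=o_P(\Delta)$, and their contribution to $\sum k(x)(k(x)-1)$ is at most $2\Delta'^2=o_P(\Delta^2)$.

The rest of $T$ consists of $\Delta+\Delta'-3$ conditionally independent Galton--Watson trees with offspring law $p_ky^k/\phi(y)$. This law has mean $1-1/U$ and second factorial moment $zy\phi''(y)$. So the size of each tree has mean $U$ and variance $O(aU^2)$, and its contribution to $\sum k(x)(k(x)-1)$ has mean at most $a$. Since $\Delta/a\to_P\infty$, the inequalities of Chebyshev and Markov give
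\[
\frac{|T|}{U\Delta}\to_P1,\qquad\Delta^{-2}\sum_{x\ne v^*}k(x)(k(x)-1)\to_P0 .
\]
By averaging over $|T|$ we can choose integers $n=n(u)$ with $n/U\to\infty$ such that these relations hold given $|T|=n$. Without the conditioning on the first case, $T$ given $|T|=n$ is $T_n$ biased by its number of triples of leaves. Hence (\ref{giant}) holds with $m=n/U$. \eop

For Proposition 2 we need two lemmas. From now on a tree with $n$ vertices and an ordered pair of distinct leaves $v_1,v_2$ is chosen with probability proportional to $w(T)$, and $Y_n=\ell(v_1)-\ell(v_2)$. This changes the law of $Y_n$ by $o(1)$ in total variation.

Given the marked tree, $Y_n$ is a sum of independent terms distributed as $\pm\xi_{k,j}$, one for each inner vertex $x$ of the path from $v_1$ to $v_2$. Here $k=k(x)$ and $j$ is the rank of the child of $x$ on the path. At the last common ancestor, $j$ is the absolute difference of the two ranks.

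For $j<k$, the variable $\xi_{k,j}+j$ is the sum of $j$ parts of a uniform composition of $k$ into $k$ nonnegative parts. So it is binomial with parameters $k$ and $B$, where $B$ has the $\mathrm{Beta}(j,k-j)$ law. In particular
\[
\E\xi_{k,j}=0,\qquad\E\xi_{k,j}^2=2r(k,j),\qquad r(k,j)=\frac{j(k-j)}{k+1}.
\]
Let $R_n$ be the sum of the $r(k,j)$ along the path, and put $\Lambda_n(\theta)=\E e^{-\theta R_n}$.

\stat{Lemma 1}{As $t\to0$, $\sup_n|\E e^{itY_n}-\Lambda_n(t^2)|\to0$.}

\noindent\textit{Proof} Write $r=r(k,j)$. We claim that, uniformly in $1\le j<k$,
\begin{equation}\label{one}
\E e^{it\xi_{k,j}}-e^{-t^2r}=o\bigl(1-e^{-t^2r}\bigr),\qquad t\to0 .
\end{equation}
We argue along sequences $(t,k,j)$. Since $\xi_{k,k-j}=_d-\xi_{k,j}$, we may take $j\le k/2$. If $j$ is bounded, then $r\ge1/3$ and the fourth moments are bounded, so Taylor's formula gives (\ref{one}).

Let $j\to\infty$. Then $kB(1-B)/r\to_P1$, and $(kB-j)/\sqrt r$ is asymptotically standard normal. Conditioning on $B$ shows that $\xi_{k,j}/\sqrt{2r}$ is asymptotically standard normal. Its variance is one, so its square is uniformly integrable. This proves (\ref{one}) when $t^2r$ is bounded. When $t^2r\to\infty$, we use $|\E e^{it\xi_{k,j}}|\le\E e^{-kB(1-B)(1-\cos t)}\to0$.

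Finally, if $|s_i|\le1$, $0\le s_i'\le1$ and $|s_i-s_i'|\le\varepsilon(1-s_i')$, then
\[
\Bigl|\prod s_i-\prod s_i'\Bigr|\le\varepsilon\sum_i(1-s_i')\prod_{l<i}s_l'\le\varepsilon .
\]
Apply this given the marked tree and take expectations. \eop

Under (\ref{R}) there is $\beta>0$ with $\beta G(u)\le uG'(u)\le G(u)$ on $(0,\pi]$. Therefore
\begin{equation}\label{potter}
x^\beta\le G(xu)/G(u)\le x,\qquad x\ge1,\quad xu\le\pi .
\end{equation}
Let $N_0=N_0(u)$ have law $U_nz^n/U(z)$. It takes values in $h\mathbb Z$. The next lemma rests on Fourier estimates of the kind used in \cite{GJP}.

\stat{Lemma 2}{Assume (\ref{R}). If $m=m(u)\ge0$ is a multiple of $h$ and $m\lambda(u)\to0$ as $u\searrow0$, then the total variation distance between the laws of $N_0+m$ and $N_0$ tends to zero.}

\noindent\textit{Proof} Let $\zeta$ have law $(p_k)$ and put $f(t)=\E e^{it(\zeta-1)}$. Lagrange inversion shows that $U_n$ is the coefficient of $s^n$ in $\phi(s)^n$. So for multiples $n$ of $h$,
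\[
U_n=\frac h{2\pi}\int_{-\pi/h}^{\pi/h}f(t)^n\dd t .
\]
We claim that
\begin{equation}\label{fourier}
|1-f(t)|\le Cg(t),\qquad1-|f(t)|\ge cg(t),\qquad0<t\le\pi/h .
\end{equation}
The first bound follows from $|1-f(t)|\le\E\min\{t^2(\zeta-1)^2,2t|\zeta-1|\}$. Since $|f|<1$ on $(0,\pi/h]$, it suffices to prove the second for small $t$. Choose $C_0\ge1$ with $x/(e^x-1)\le\beta/2$ for $x\ge C_0/2$. Splitting the series for $G'(s)$ at $k=C_0/s$ gives
\[
\beta G(s)/s\le G'(s)\le V(C_0/s)+\beta G(s)/(2s).
\]
Taking $s=C_0t$ shows that $t^2V(1/t)\ge cg(t)$. As $1-|f(t)|^2\ge p_0\E(1-\cos t\zeta)\ge p_0t^2V(1/t)/3$, we obtain (\ref{fourier}).

By (\ref{basic}), (\ref{fourier}), the substitution $t=ux$ and (\ref{potter}),
\begin{align*}
\sum_{n\ge0}|U_{n+m}-U_n|z^n&\le C\int_0^{\pi/h}\frac{\min\{1,mg(t)\}}{g(u)+g(t)}\dd t\\
&\le\frac{C'}{G(u)}\int_0^\infty\frac{\min\{1,mg(u)(1+x^2)\}}{1+x^{1+\beta}}\dd x=o(U).
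\end{align*}
The total variation distance equals $U^{-1}\sum_{n\ge0}(U_n-U_{n+m}z^m)^+z^n$. Since $z^m\to1$, it tends to zero. \eop

\pf{Proof of Proposition 2} We shall show that, for suitable $\theta$ and most $n$, $\Lambda_n(\theta)$ is close to $\kappa(\theta)/n$. By (\ref{three}) it is also close to a function of $\theta b_n^2$. Comparing the two forms will give regular variation.

\smallskip
\emph{Step 1: a generating function.} Let $P_n\sim p_0^2n^2Z_n$ be the total weight of the trees of size $n$ with an ordered pair of distinct leaves. Decomposing at the last common ancestor gives
\begin{equation}\label{gf}
\sum_nP_n\Lambda_n(\theta)z^n=U(z)Q_\theta(z),\qquad Q_\theta=\frac{(p_0z)^2J_\theta}{(1-A_\theta)^2},
\end{equation}
where
\[
A_\theta=z\sum_{k\ge1}p_ky^{k-1}\sum_{j=1}^ke^{-\theta r(k,j)},\qquad
J_\theta=z\sum_{k\ge2}kp_ky^{k-2}\sum_{j=1}^{k-1}e^{-\theta r(k,j)} .
\]
In $J_\theta$ we grouped the ordered pairs of children by their difference modulo $k$. The series $Q_\theta$ has nonnegative coefficients.

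As $\theta\searrow0$, uniformly in $k\ge2$,
\begin{align*}
\frac1k\sum_{j=1}^k\bigl(1-e^{-\theta r(k,j)}\bigr)&\sim\int_0^1\bigl(1-e^{-\theta(k-1)x(1-x)}\bigr)\dd x,\\
\frac1{k-1}\sum_{j=1}^{k-1}e^{-\theta r(k,j)}&\sim\int_0^1e^{-\theta(k-1)x(1-x)}\dd x .
\end{align*}
Indeed, if $\theta k$ has a positive finite limit, the left sides are Riemann sums. If $\theta k\to0$, both sides are equivalent to $\theta(k-1)/6$ in the first line and to $1$ in the second. If $\theta k\to\infty$, they are equivalent to $1$ in the first line and to $2/(\theta k)$ in the second.

Put
\[
H(u,\theta)=\int_0^1G(u+\theta x(1-x))\dd x,\qquad H_1(u,\theta)=\int_0^1G'(u+\theta x(1-x))\dd x .
\]
Summing over $k$ gives $A_0-A_\theta\sim H(u,\theta)-G(u)$ and $J_\theta\sim H_1(u,\theta)$. Also $1-A_0\sim G(u)$ by (\ref{basic}). Thus
\begin{equation}\label{Q}
Q_\theta(z)\sim p_0^2\,H_1(u,\theta)/H(u,\theta)^2,\qquad\text{as }u+\theta\searrow0,\quad u,\theta\ge0 .
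\end{equation}
Write $H(\theta)=H(0,\theta)$. Integration by parts yields
\begin{equation}\label{parts}
H_1(0,\theta)-4H'(\theta)=\int_0^1(1-2x)^2G'(\theta x(1-x))\dd x=\frac{2H(\theta)}\theta .
\end{equation}
By concavity, $G/6\le H\le G$ and $0\le\theta H'\le H$. Using also (\ref{R}) and (\ref{Q}), we get
\begin{equation}\label{order}
H_1(0,\theta)\asymp G(\theta)/\theta,\qquad\kappa(\theta)\asymp1/g(\theta),\qquad Q_0(z)\asymp1/g(u).
\end{equation}

Next we show that, as $u,\theta\searrow0$,
\begin{equation}\label{ends}
Q_\theta(z)\sim p_0^2\kappa(\theta)\ \text{ if }u/\theta\to0,\qquad
Q_\theta(z)\sim Q_0(z)\ \text{ if }\theta/u\to0 .
\end{equation}
Since $G$ is subadditive and $\int_0^1e^{-sx(1-x)}\dd x\le4/s$,
\[
0\le H(u,\theta)-H(\theta)\le G(u),\qquad0\le H_1(0,\theta)-H_1(u,\theta)\le4G(u)/\theta .
\]
If $u/\theta\to0$, then $G(u)=o(G(\theta))$ by (\ref{potter}), which gives the first relation. The second follows from $uG'\le G$ and $u^2|G''|\le2G\le2uG'/\beta$.

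\smallskip
\emph{Step 2: separation of variables.} Let $N=N(u)$ have law proportional to $P_nz^n$. By (\ref{gf}), $N$ is distributed as $N_0$ plus an independent variable, so Lemma 2 holds for $N$ too.

We have $\sum P_nz^n\asymp1/(uG(u)^2)$ and $\lambda(u/2)\le\lambda(u)/2$. Comparing this series at $u/2$ and at $u$ shows that $\E e^{\lambda(u)N/2}$ is bounded. So $\lambda(u)N$ is tight as $u\searrow0$. Its subsequential limit laws have no atoms. Indeed, an atom of mass $\delta$ would give intervals of length $o(1/\lambda(u))$ that contain $N$ with probability tending to $\delta$. By Lemma 2 the same would hold for any fixed number of disjoint translates, which is impossible. In particular $\lambda(u)N$ is tight in $(0,\infty)$, and $N\to_P\infty$.

Now let $\theta\searrow0$ and $u/\theta\to0$. Take $I$ and $I'$ independent of $N_0$, with generating functions $s\mapsto Q_\theta(zs)/Q_\theta(z)$ and $s\mapsto y(zs)/y(z)$. Both variables are positive and congruent to $1$ modulo $h$. Since $\lambda(2u)\ge2\lambda(u)$, (\ref{ends}) gives
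\[
\E e^{-\lambda(u)I}\ge\frac{Q_\theta(z(2u))}{Q_\theta(z(u))}\to1,\qquad\E e^{-\lambda(u)I'}\ge e^{-u}\to1 .
\]
By Lemma 2, the laws of $N_0+I$ and $N_0+I'$ are both within $o(1)$ of the law of $N_0+1$. This means that
\[
\sum_n\left|\frac{P_n\Lambda_n(\theta)}{Q_\theta(z)}-\frac{nZ_n}{y}\right|\frac{z^n}U\to0 .
\]
Here $Q_\theta(z)\sim p_0^2\kappa(\theta)$, $nZ_n\sim P_n/(p_0^2n)$, $y\to1$ and $U\to\infty$. Moreover $P_nz^n/U=Q_0(z)\P\{N=n\}$, and $Q_0(z)\asymp1/\lambda(u)$. We conclude that
\begin{equation}\label{key}
\E\left|\frac{\Lambda_N(\theta)}{\lambda(u)\kappa(\theta)}-\frac1{\lambda(u)N}\right|\to0,\qquad\text{as }\theta\searrow0,\ u/\theta\to0 .
\end{equation}

\emph{Step 3: the size of $b_N$.} Only now do we use (\ref{three}). For each $C$ the family $\{Y_n:b_n\le C\}$ is tight. By Lemma 1 there is a small $\theta>0$ with $\Lambda_n(\theta)\ge1/2$ whenever $b_n\le C$. For this $\theta$ we have $\E\Lambda_N(\theta)\le Q_\theta(1)/Q_0(z)\to0$ as $u\searrow0$. Hence $b_N\to_P\infty$.

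By Lemma 1 again, as $\min(n,b_n)\to\infty$,
\begin{equation}\label{Lam}
\Lambda_n(x/b_n^2)\to\Lambda(x):=\E e^{i\sqrt x\,Y},\qquad x\ge0 .
\end{equation}
So $\Lambda$ is the Laplace transform of a law on $[0,\infty)$, and this law is not concentrated at $0$. Thus $\Lambda$ is positive, continuous and strictly decreasing, and (\ref{Lam}) holds locally uniformly.

By (\ref{ends}), $\E\Lambda_N(\varepsilon u)=Q_{\varepsilon u}(z)/Q_0(z)\to1$ as $u,\varepsilon\searrow0$. On the event $ub_N^2\ge1/\varepsilon$ we have $\Lambda_N(\varepsilon u)\le\Lambda(1)+o_P(1)$, and $\Lambda(1)<1$. Hence $ub_N^2$ is tight as $u\searrow0$. Consequently, for fixed $L>0$,
\begin{equation}\label{sub}
\Lambda_N(Lu)=\Lambda(Lub_N^2)+o_P(1).
\end{equation}

\emph{Step 4: regular variation.} Consider any sequence $u\searrow0$ along which $(\lambda(u)N,ub_N^2)\to_d(\sigma,\eta)$. By (\ref{potter}) and (\ref{order}), for each $L\ge1$ the numbers $\lambda(u)\kappa(Lu)$ have a limit point $\gamma(L)\in(0,\infty)$ along this sequence. From (\ref{key}), (\ref{sub}) and Fatou's lemma,
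\[
\E\bigl|\Lambda(L\eta)/\gamma(L)-1/\sigma\bigr|\to0,\qquad L\to\infty .
\]
Let $\sigma_s$ and $\eta_s$, $0<s<1$, be the quantiles of $\sigma$ and $\eta$. The function $x\mapsto\gamma(L)/\Lambda(Lx)$ is continuous and increasing, so it maps quantiles to quantiles. Therefore
\[
\gamma(L)/\Lambda(L\eta_s)\to\sigma_s,\qquad L\to\infty,
\]
for all but countably many $s$. As $\sigma$ has no atoms, $\sigma_s$ is positive and strictly increasing. The last display then forces $\eta_s$ to be strictly increasing, and hence positive.

This has two consequences. First, since the sequence was arbitrary, $ub_N^2$ is tight in $(0,\infty)$. Second, $\Lambda(Lx)/\Lambda(L)$ has a positive finite limit for uncountably many $x$, namely the ratios $\eta_s/\eta_{s'}$ with $s,s'$ outside the exceptional set. For a monotone function, two such values of $x$ with incommensurable logarithms imply regular variation (Theorem 1.10.2 of \cite{BGT}). So $\Lambda\in\RV_\infty(-\alpha)$ for some $\alpha$, which is the assertion about $Y$.

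Finally fix $c>0$ and put $u=\theta/L$. Applying (\ref{key}) at $\theta$ and at $c\theta$ gives
\[
\frac{\kappa(c\theta)}{\kappa(\theta)}\cdot\frac{\Lambda_N(Lu)}{\Lambda_N(cLu)}\to_P1,\qquad\text{as }\theta\searrow0\text{ and then }L\to\infty .
\]
By (\ref{sub}) and the two consequences above, the second factor tends to $c^\alpha$ in probability in the same iterated limit. The first factor does not depend on $L$, so it tends to $c^{-\alpha}$ as $\theta\searrow0$. \eop

\pf{Proof of Proposition 3} Relations (\ref{potter}) and (\ref{order}) show that $1+\beta\le\alpha\le2$. By (\ref{parts}), $\kappa=(4H'+2H/\theta)/H^2$, which can be written as
\[
\frac{\mathrm d}{\mathrm d\theta}\,\frac1{\sqrt\theta\,H(\theta)}=-\frac{\kappa(\theta)}{4\sqrt\theta}.
\]
Integrating from $\theta$ to $1$ and using Karamata's theorem, we get
\[
H(\theta)\sim\frac{4\alpha-2}{\theta\kappa(\theta)}\in\RV_0(\alpha-1).
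\]

The functions $x\mapsto G(ux)/H(u)$ are increasing, concave and bounded by $6(1+x)$. So every sequence $u\searrow0$ has a subsequence along which they converge on $(0,\infty)$ to a continuous function $G_0$. By dominated convergence, for $s>0$,
\[
(4s)^{\alpha-1}=\int_0^1G_0(4sx(1-x))\dd x=\frac1{2\sqrt s}\int_0^s\frac{G_0(t)}{\sqrt{s-t}}\dd t .
\]
This is Abel's equation. Taking Laplace transforms shows that it has only one such solution, namely $G_0(t)=t^{\alpha-1}/\mathrm{Beta}(\alpha,\alpha)$. Hence $G\in\RV_0(\alpha-1)$.

The monotone density theorem now gives
\[
G'(u)=\sum_kk(k-1)p_ke^{-(k-1)u}\in\RV_0(\alpha-2).
\]
By Karamata's Tauberian theorem (Theorem 1.7.1 of \cite{BGT}) and $\sum kp_k=1$, this is equivalent to $V\in\RV_\infty(2-\alpha)$. Conversely, if $G'\in\RV_0(\alpha-2)$ with $\alpha>1$, then $uG'(u)/G(u)\to\alpha-1$, so (\ref{R}) holds. \eop

\pf{Proof of the Theorem} If (\ref{R}) holds, Propositions 2 and 3 give the result with $\alpha>1$. Suppose that (\ref{R}) fails, and take $n_j$ and $c_j$ from Proposition 1.

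By invariance of $\Sp_1$ under uniform re-rooting, the analogue of $Y$ for $\Sp_1$ is the increment of a Brownian excursion between two independent uniform times. By Vervaat's transformation we may replace the excursion by a bridge. Its characteristic function is therefore
\[
\int_0^1e^{-t^2x(1-x)/2}\dd x\sim4t^{-2},\qquad t\to\infty .
\]
Both $Y_{n_j}/c_j$ and $Y_{n_j}/b_{n_j}$ have limits that are not almost surely zero. So $c_j/b_{n_j}$ has a limit point $c\in(0,\infty)$. It follows that $\alpha=1$ and $\M=_dc\Sp_1$. \eop

\pf{Proof of the Corollary} It suffices to show that $\q\in D(\alpha)$ implies convergence of a rescaling of $\M_n$ to $\Sp_\alpha$. Indeed, Propositions 2 and 3 then show that the index which the theorem assigns to $\Sp_\alpha$ is $\alpha$. The remaining assertions follow from the theorem and the examples with limit $\Sp_1$ in \cite{JS,Ma2}.

For $\alpha=2$ the convergence is Theorem 1 of \cite{Ma1}; see also Section 6 of \cite{Ma2}. For $\alpha<2$ we use the re-rooting argument of Le Gall \cite{LG}, as proposed for this purpose in \cite{CMR}.

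List the vertices $v_0,\dots,v_{n-1}$ of $T_n$ in depth-first order, and put $W_n(i)=\sum_{l<i}(k(v_l)-1)$. The bijection merges each inner vertex with its last child, so every $v_i$ represents a vertex of the map. By Sections 4 and 5 of \cite{Ma1}, there are constants $B_n$ such that every subsequence has a further subsequence along which
\[
\left(\frac{W_n(ns)}{B_n},\ \frac{\ell(v_{ns})}{\sqrt{2B_n}},\ \frac{d_n(v_{ns},v_{nt})}{\sqrt{2B_n}}\right)_{0\le s,t\le1}\to_d\bigl(X_s,\mathcal L_s,\delta(s,t)\bigr)_{0\le s,t\le1}.
\]
Indices are rounded. The first coordinate converges in the Skorokhod topology and the others uniformly. Here $X$ is the normalized spectrally positive $\alpha$-stable excursion, $\mathcal L$ is the continuous label process of \cite{LGM}, and $\delta$ is a continuous pseudo-metric with
\[
\delta(s,t)\le\delta^\circ(s,t):=\mathcal L_s+\mathcal L_t-2\max\Bigl\{\min_{[s,t]}\mathcal L,\ \min_{[0,s]\cup[t,1]}\mathcal L\Bigr\},\qquad s<t .
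\]
Moreover, the leaves are asymptotically uniformly spread in the list, and $(2B_n)^{-1/2}\M_n$ converges to the quotient of $[0,1]$ by $\delta$, equipped with the image of Lebesgue measure. The space $\Sp_\alpha$ is by definition the quotient by the largest pseudo-metric $\delta^*\le\delta^\circ$ that vanishes at all pairs $s<t$ with $X_{s-}=X_t=\inf_{[s,t]}X$.

We check that $\delta$ vanishes at such pairs, taking the convergence to be almost sure. By the path properties of $X$ in Proposition 2.10 of \cite{Ko}, almost surely every such pair satisfies $\inf_{[s+\varepsilon,t-\varepsilon]}X>X_t$ for small $\varepsilon>0$. Unless $t=1$, it also satisfies $\inf_{[t,t+\varepsilon]}X<X_t$.

Choose integers $s_n$ with $s_n/n\to s$ and $W_n(s_n)/B_n\to X_{s-}$. Let $i_n$ minimize $W_n$ on $[s_n,n(s+t)/2]$, and let $j_n+1$ be the first later time at which $W_n<W_n(i_n)$. Then $W_n(i_n)/B_n\to X_t$, $i_n/n\to s$ and $j_n/n\to t$. The vertex $v_{j_n}$ is the last one in the subtree at $v_{i_n}$, so the two represent the same vertex of the map. Thus $\delta(s,t)=0$, and hence $\delta\le\delta^*$.

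Let $\omega,\omega'$ be uniform on $[0,1]$, independent of each other and of the rest. Since $x_0$ is a uniform vertex, $\delta(\omega,\omega')$ has the limit law of $d_n(x_0,x_1)/\sqrt{2B_n}$, which is the law of $\mathcal L_\omega-\min\mathcal L$. Theorem 1.1 of \cite{CMR} exhibits $\Sp_\alpha$ as a limit of Boltzmann maps with the same limiting label process. So $\delta^*(\omega,\omega')$ has this law as well. Together with $\delta\le\delta^*$ this gives $\delta=\delta^*$ almost everywhere, and by continuity everywhere. Every subsequential limit is therefore $\Sp_\alpha$. \eop

\end{document}
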